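\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}
\def\ep{\varepsilon}

\begin{document}

\title[Fixed points of mappings with noncompact images]
{Uniform convexity and the fixed point problem for set-valued mappings with noncompact images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonexpansive set-valued mappings whose images are closed and convex but need not be compact. We prove that every such self-mapping of a closed bounded convex subset of $l_p$, $1<p<\infty$, has a fixed point. The same holds for weakly compact convex sets in any Banach space with a weakly continuous duality mapping. Thus, for convex images, the compactness assumption can be removed from Browder's fixed point theorem. We also treat weak$^*$ compact convex subsets of $l_1$ and bounded convex subsets of $L_p$ which are compact in measure. The case of an arbitrary uniformly convex space is left open.
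\end{abstract}

\maketitle

\section{Introduction}

Fixed point theorems for set-valued mappings which are Lipschitz continuous in the Hausdorff metric fall into two groups. If the Lipschitz constant is less than one, then by Nadler's theorem \cite{Nadler} it is enough that the images be closed and bounded. If the constant equals one, the geometry of the space comes into play, and the classical theorems require compact images. Such theorems were proved by Markin \cite{Markin} for Hilbert spaces, by Browder \cite{Browder} for spaces with a weakly continuous duality mapping, by Lami Dozo \cite{LamiDozo} under Opial's condition, and by Lim \cite{Lim} for uniformly convex spaces (see also \cite{Goebel}). Later work, surveyed in \cite{DG} and \cite{Xu}, enlarged the class of spaces considerably, but kept the compactness of the images.

Compactness is used there to show that the asymptotic center of a suitable sequence of almost fixed points is a fixed point. For closed convex images this is false (see Example~\ref{ex} below). Nor can one simply pass to a single-valued mapping, since there is no Lipschitz choice of a point from the closed bounded convex subsets of an infinite-dimensional space \cite{PY}. In particular, the recently announced fixed point theorem for single-valued nonexpansive mappings in reflexive spaces \cite{OpenAI} does not apply.

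Let $E$ be a real Banach space. We write $B_r(a)$ for the closed ball with center $a$ and radius $r$, $\varrho(x,A)$ for the distance from a point to a set, and $h(A,B)$ for the Hausdorff distance. The modulus of convexity of $E$ is denoted by $\delta_E$. Throughout the paper $C\subset E$ is a nonempty closed bounded convex set.

\begin{Def}
A mapping $F:C\to 2^C\setminus\{\emptyset\}$ is \emph{nonexpansive} if
$$
h(F(x),F(x'))\le\|x-x'\|\qquad\text{for all }x,x'\in C.
$$
Its set of \emph{fixed points} is $\Fix F=\{x\in C\mid x\in F(x)\}$.
\end{Def}

\begin{Def}[\cite{Browder}]\label{dual}
The space $E$ has a \emph{weakly continuous duality mapping} if, for some increasing homeomorphism $\varphi$ of $[0,\infty)$, the mapping
$$
J(x)=\{x^*\in E^*\mid \|x^*\|=\varphi(\|x\|),\ \langle x^*,x\rangle=\|x^*\|\,\|x\|\}
$$
is single-valued and sequentially continuous from the weak to the weak$^*$ topology.
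\end{Def}

The basic examples are the spaces $l_p$, $1<p<\infty$. We shall need only the following property of the set $C$.

\begin{Def}\label{pyth}
Let $1\le p<\infty$. For $x,y\in C$ put
$$
\theta_{x,y}(w)=\|w-y\|^p-\|w-x\|^p,\qquad w\in C,
$$
and let $\tau$ be the weakest topology on $C$ in which all these functions are continuous. We call the set $C$ \emph{$p$-Pythagorean} if $(C,\tau)$ is compact.
\end{Def}

The problem we consider is whether the fixed point theorems quoted above remain true for closed convex images which are not compact. We know of no published answer, even for the unit ball of $l_p$, $1<p<\infty$. We give an affirmative answer for all $p$-Pythagorean sets (Theorems~\ref{main} and~\ref{general}). This settles the problem in the whole class of spaces considered by Browder, and for some other sets as well (Corollary~\ref{cor}). We do not settle it in the larger generality of the theorems of Lami Dozo and Lim.

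In uniformly convex spaces we use an idea of Balashov and Repov\v{s} \cite[Theorem 3.1 and Example 3.2]{BR}, who used it to split selections. The intersection of two moving convex sets depends continuously on them as soon as one of the sets is uniformly convex, even if the sets only touch. Consequently nearest points give continuous selections. We apply this to the intersection
$$
F(x')\cap B_{\|x'-x\|}(y),\qquad y\in F(x).
$$
It allows us to move a whole compact family of points $(x,y)$ along the graph of $F$, continuously and with $y$ never moving faster than $x$. In the absence of fixed points, such moves produce a family which contradicts Schauder's theorem.

Two further ingredients are borrowed. The removal of small relatively open pieces from a compact set is the usual fragmentability argument \cite{Namioka}; compare its use for games in \cite{DM}. The estimate \eqref{energy} is a standard energy increment argument. It also helps to regard $x$ and $y$ as players with equal speeds. Other connections between pursuit games and fixed points can be found in \cite{LNP}.

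\section{Pythagorean sets and their properties}

Our hypotheses and conclusions are invariant under homotheties, so in all lemmas and proofs we assume that $\diam C\le1$.

If $E$ is uniformly convex, then it is reflexive, and a nonempty closed convex set $A$ contains exactly one point $P(y,A)$ nearest to a given point $y$. The next lemma is the form of the principle from \cite{BR} which we need. We include its short proof.

\begin{Lm}\label{proj}
Let $E$ be uniformly convex. There is a nondecreasing function $f$ with $\lim_{\omega\to+0}f(\omega)=0$ such that, for all $y,y'\in C$ and all nonempty closed convex sets $A,A'\subset C$,
$$
\|P(y,A)-P(y',A')\|\le\omega+f(\omega),\qquad\text{where }\omega=\|y-y'\|+h(A,A').
$$
\end{Lm}

\begin{proof}
We may assume that $\omega>0$. Let $a=P(y,A)$, $a'=P(y',A')$, $b=P(a',A)$ and $r=\|y-a\|$. Then $\|b-a'\|\le h(A,A')$ and $\|a'-y'\|\le r+\omega$. Hence
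$$
a,b\in A\cap B_R(y),\qquad R=r+2\omega\le5.
$$
The midpoint of $a$ and $b$ lies in $A$, so uniform convexity of the ball gives
$$
r\le\Bigl\|\frac{a+b}2-y\Bigr\|\le R-R\,\delta_E\Bigl(\frac{\|a-b\|}{R}\Bigr).
$$
The function $\delta_E(t)/t$ is nondecreasing (see \cite[Lemma 2.1]{BR}). Therefore $5\delta_E(\|a-b\|/5)\le2\omega$, and we can take
$$
f(\omega)=\sup\{\ep\in[0,1]\mid 5\delta_E(\ep/5)\le2\omega\}.\qedhere
$$
\end{proof}

Now let $C$ be $p$-Pythagorean. The topology $\tau$ is contained in the norm topology. It is Hausdorff, since $\theta_{x,y}(x)>0>\theta_{x,y}(y)$ for $x\ne y$. The function $t^p$ has Lipschitz constant $p$ on $[0,1]$, so
$$
|\theta_{x,y}(w)-\theta_{x',y'}(w)|\le p\,(\|x-x'\|+\|y-y'\|).
$$
Thus $\theta_{x,y}(w)$ is jointly continuous when $x,y$ carry the norm topology and $w$ carries $\tau$.

We call a mapping $C\to E$ \emph{$\tau$-continuous} if it is continuous from $\tau$ to the norm topology. Such a mapping is norm continuous and has norm compact range. Topological terms without the prefix $\tau$ refer to the norm.

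\begin{Lm}\label{pi}
Let $E$ be uniformly convex, let $C$ be $p$-Pythagorean, and let $L\subset C$ be a nonempty compact convex set. Then the mapping $w\mapsto P(w,L)$ is $\tau$-continuous.
\end{Lm}

\begin{proof}
Its graph is $\{(w,l)\in C\times L\mid\theta_{l,m}(w)\ge0\text{ for all }m\in L\}$, which is closed in $(C,\tau)\times L$. A mapping with closed graph into a compact space is continuous.
\end{proof}

The next lemma explains the name in Definition~\ref{pyth}.

\begin{Lm}\label{net}
Let $C$ be $p$-Pythagorean, let $K\subset C$ be nonempty and compact, and let $\gamma>0$. There is a finite set $Q\subset C$ such that for every $w\in C$ some $a\in Q$ satisfies
\begin{equation}\label{pythag}
\bigl|\,\|w-v\|^p-\|w-a\|^p-\|a-v\|^p\,\bigr|\le\gamma\qquad\text{for all }v\in K.
\end{equation}
\end{Lm}

\begin{proof}
For $a\in C$ put
$$
g_a(w)=\max_{v\in K}\bigl|\theta_{a,v}(w)-\|a-v\|^p\bigr|.
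$$
This is the maximum over a compact set of a jointly continuous function, so $g_a$ is continuous on $(C,\tau)$. Moreover $g_a(a)=0$. Hence the $\tau$-open sets $\{w\mid g_a(w)<\gamma\}$, $a\in C$, cover $C$. Choose a finite subcover.
\end{proof}

\begin{Lm}\label{pc}
Let $C$ be $p$-Pythagorean and let $Z\subsetneq A\subset C$ be $\tau$-closed sets. There is a point $z\in A\setminus Z$ such that, for every $\eta>0$, some $\tau$-open set $V\ni z$ satisfies
$$
V\cap Z=\emptyset,\qquad A\cap V\subset B_\eta(z).
$$
\end{Lm}

\begin{proof}
We first show that every nonempty set $U\subset C$ has nonempty relatively $\tau$-open subsets of arbitrarily small diameter. Fix $c\in C$ and $\ep>0$, put $M=\sup_{w\in U}\|w-c\|^p$, and choose $a\in U$ with $\|a-c\|^p>M-\ep^p$. The set
$$
\{w\in U\mid\|w-c\|^p-\|w-a\|^p>M-\ep^p\}
$$
is relatively $\tau$-open, contains $a$, and lies in $B_\ep(a)$.

Put $U_0=A\setminus Z$. The compact Hausdorff space $(A,\tau)$ is regular. So we can successively choose nonempty sets $U_n$, relatively $\tau$-open in $A$, such that $\diam U_n\le1/n$ and the $\tau$-closure of $U_n$ lies in $U_{n-1}$. By compactness the sets $U_n$ have a common point $z$. Given $\eta$, take $n\ge1/\eta$, write $U_n=A\cap V'$ with $V'$ $\tau$-open, and put $V=V'\setminus Z$.
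\end{proof}

We now give the main examples. The identity \eqref{mp} on which they rest is well known. For weak convergence it is property $(m_p)$ of \cite{KW}.

\begin{Th}\label{examples}
{\rm(i)} If $E$ has a weakly continuous duality mapping, then every nonempty weakly compact convex set $C\subset E$ is $p$-Pythagorean for some $p$.

{\rm(ii)} Let $\mu$ be a $\sigma$-finite measure and $1\le p<\infty$. Every nonempty bounded convex set $C\subset L_p(\mu)$ which is compact for local convergence in measure is $p$-Pythagorean.
\end{Th}

\begin{proof}
Let $\sigma$ be the weak topology on $C$ in case (i), and the topology of local convergence in measure in case (ii). In both cases $C$ is closed and bounded. It suffices to prove that, whenever $w_n\to w$ in $(C,\sigma)$,
\begin{equation}\label{mp}
\|w_n-v\|^p-\|w_n-w\|^p\to\|w-v\|^p\qquad\text{for all }v\in C.
\end{equation}
Indeed, \eqref{mp} shows that every $\theta_{x,y}$ is sequentially $\sigma$-continuous. Sequentially closed subsets of $(C,\sigma)$ are closed, by the Eberlein--\v{S}mulian theorem in case (i) and by metrizability in case (ii). Hence $\tau\subset\sigma$, and $\tau$ is compact.

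(i) If every weakly null sequence in $E$ is norm null, then \eqref{mp} holds for every $p$. Suppose that this is not so. Let $\varphi$ be as in Definition~\ref{dual} and $\Phi(t)=\int_0^t\varphi$. The single-valued mapping $J$ is the subdifferential, and hence the G\^ateaux derivative, of $\Phi(\|\cdot\|)$. If $b_n\to0$ weakly and $u\in E$, dominated convergence gives
\begin{equation}\label{gauge}
\Phi(\|b_n+u\|)-\Phi(\|b_n\|)=\int_0^1\langle J(b_n+tu),u\rangle\,dt\to\int_0^1\langle J(tu),u\rangle\,dt=\Phi(\|u\|).
\end{equation}
Taking unit vectors $u$ and $b_n$, we get
$$
\lim_{n\to\infty}\|su+tb_n\|=\Phi^{-1}(\Phi(s)+\Phi(t)),\qquad s,t\ge0.
$$
The left side is positively homogeneous in $(s,t)$. So for each $\lambda>0$ the continuous function $\xi\mapsto\Phi(\lambda\Phi^{-1}(\xi))$ is additive, and therefore linear. This means that $\Phi(\lambda t)\Phi(1)=\Phi(\lambda)\Phi(t)$. Hence $\Phi(t)=\Phi(1)t^p$, and $p\ge1$ by convexity. Now \eqref{gauge} with $b_n=w_n-w$ and $u=w-v$ is \eqref{mp}.

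(ii) The Brezis--Lieb lemma \cite{BL} states that $\|f_n\|^p-\|f_n-f\|^p\to\|f\|^p$ for every bounded sequence in $L_p(\mu)$ which converges to $f$ almost everywhere. Every subsequence of $f_n=w_n-v$ has a further subsequence converging to $w-v$ almost everywhere. This proves \eqref{mp}.
\end{proof}

\section{Applications to the fixed point problem\\ for set-valued mappings}

In this section $C$ is a $p$-Pythagorean set, and $F:C\to2^C\setminus\{\emptyset\}$ is a nonexpansive mapping with closed convex images.

\begin{Def}
A \emph{pair} $(x,y)$ consists of two $\tau$-continuous mappings $x,y:C\to C$ with $y(w)\in F(x(w))$ for all $w\in C$. The pair \emph{guards} a set $A\subset C$ if
$$
\|w-x(w)\|<\|w-y(w)\|\qquad\text{for all }w\in A.
$$
A set is \emph{guarded} if some pair guards it.
\end{Def}

Every point of the graph of $F$ gives a constant pair, so the empty set is guarded. For any pair, the function $w\mapsto\theta_{x(w),y(w)}(w)$ is continuous on $(C,\tau)$. Hence the largest set guarded by a given pair is $\tau$-open.

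\begin{Lm}\label{schauder}
The set $C$ is not guarded.
\end{Lm}

\begin{proof}
Let $(x,y)$ be a pair. The mapping $y:C\to C$ is continuous and has compact range. By Schauder's theorem $y(w)=w$ for some $w\in C$, and the pair does not guard this point.
\end{proof}

The main step is to bring $x(w)$ close to $w$, for all $w$ near a prescribed point, without losing a set which is already guarded. If $x$ moves straight towards $w$ and $y$ moves no faster, then $x$ remains the closer of the two. But this motion is not $\tau$-continuous in $w$. We therefore replace $w$ by its projections onto a growing sequence of polytopes.

\begin{Lm}\label{slide}
Let $E$ be uniformly convex, let $A\subset C$ be a $\tau$-closed guarded set, and let $z\in C$ and $\eta>0$. Then $A$ is guarded by a pair $(\tilde x,\tilde y)$ such that
\begin{equation}\label{near}
\|\tilde x(w)-w\|\le\|z-w\|+\eta\qquad\text{for all }w\in C.
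\end{equation}
\end{Lm}

\begin{proof}
Let the pair $(x_0,y_0)$ guard $A$. By compactness there is $\alpha>0$ with $\theta_{x_0(w),y_0(w)}(w)\ge\alpha$ for all $w\in A$. Choose $S>0$ with $e^{-S}\le\eta/2$, and put $\beta=\alpha e^{-2pS}$. For an integer $N\ge2S$ put
$$
s=\frac SN\le\frac12,\qquad\gamma=\frac1{N^2}.
$$
We fix $N$ so large that
\begin{equation}\label{N}
2pS\Bigl(\frac3N\Bigr)^{1/p}+\frac{4+p}N\le\frac\beta2.
\end{equation}
In particular $2\gamma\le\beta/2$. Since $1-s\ge e^{-2s}$, we also have $(1-s)^{pN}\alpha\ge\beta$.

\smallskip
\emph{Construction.} We define pairs $(x_k,y_k)$ and polytopes $L_k\subset C$ for $0\le k\le N$, starting from $(x_0,y_0)$ and $L_0=\{z\}$. Given these objects for some $k<N$, put
\begin{equation}\label{step}
\begin{aligned}
\pi_k(w)&=P(w,L_k),\\
x_{k+1}(w)&=(1-s)x_k(w)+s\,\pi_k(w),\\
y_{k+1}(w)&=P\bigl(y_k(w),F(x_{k+1}(w))\bigr).
\end{aligned}
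\end{equation}
The mapping $x_{k+1}$ is $\tau$-continuous by Lemma~\ref{pi}. Then $y_{k+1}$ is $\tau$-continuous by Lemma~\ref{proj}. So $(x_{k+1},y_{k+1})$ is a pair. Since $F$ is nonexpansive,
\begin{equation}\label{speed}
\|y_{k+1}(w)-y_k(w)\|\le\|x_{k+1}(w)-x_k(w)\|=s\,\|\pi_k(w)-x_k(w)\|.
\end{equation}
The set
$$
K_k=L_k\cup x_k(C)\cup y_k(C)\cup x_{k+1}(C)\cup y_{k+1}(C)
$$
is compact. Let $Q_k$ be the finite set given by Lemma~\ref{net} for $K_k$ and $\gamma$, and put $L_{k+1}=\conv(L_k\cup Q_k)$. Finally, let $(\tilde x,\tilde y)=(x_N,y_N)$.

Since $z\in L_k$, we have $\|\pi_k(w)-w\|\le\|z-w\|$, and so
$$
\|x_{k+1}(w)-w\|\le(1-s)\|x_k(w)-w\|+s\|z-w\|.
$$
Consequently $\|x_N(w)-w\|\le(1-s)^N+\|z-w\|\le\eta/2+\|z-w\|$, which gives \eqref{near}.

It remains to prove that $(x_N,y_N)$ guards $A$. We fix $w\in A$ and from now on omit the argument $w$ in $x_k$, $y_k$ and $\pi_k$.

\smallskip
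\emph{The error in the direction of motion.} For $k<N$ let $a_k\in Q_k$ satisfy \eqref{pythag} with $K=K_k$. Put
$$
\ep_k=\|a_k-\pi_k\|,\qquad d_k=\varrho(w,L_k).
$$
We have $\pi_k\in K_k$ and $a_k\in L_{k+1}$. So \eqref{pythag} with $v=\pi_k$ gives
\begin{equation}\label{energy}
\ep_k^p\le\|w-\pi_k\|^p-\|w-a_k\|^p+\gamma\le d_k^p-d_{k+1}^p+\gamma.
\end{equation}
Summing, we get $\sum_{k<N}\ep_k^p\le1+N\gamma\le3$. By H\"older's inequality,
\begin{equation}\label{sum}
s\sum_{k<N}\ep_k\le S\Bigl(\frac1N\sum_{k<N}\ep_k^p\Bigr)^{1/p}\le S\Bigl(\frac3N\Bigr)^{1/p}.
\end{equation}

\smallskip
\emph{One step.} Put $\Theta_k=\|w-y_k\|^p-\|w-x_k\|^p$. We claim that if $k<N$ and $\Theta_k\ge2\gamma$, then
\begin{equation}\label{one}
\Theta_{k+1}\ge(1-s)^p\,\Theta_k-2ps\ep_k-4\gamma.
\end{equation}
To see this, measure the distances from $a_k$:
$$
r=\|a_k-x_k\|,\quad R=\|a_k-y_k\|,\quad r'=\|a_k-x_{k+1}\|,\quad R'=\|a_k-y_{k+1}\|.
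$$
The four points $x_k,y_k,x_{k+1},y_{k+1}$ lie in $K_k$. We apply \eqref{pythag} to each of them. The term $\|w-a_k\|^p$ cancels, and we obtain
\begin{equation}\label{transfer}
R^p-r^p\ge\Theta_k-2\gamma,\qquad\Theta_{k+1}\ge(R')^p-(r')^p-2\gamma.
\end{equation}
In particular $R\ge r$. By \eqref{step} and \eqref{speed},
\begin{equation}\label{rR}
r'\le(1-s)r+s\ep_k,\qquad R'\ge R-s(r+\ep_k)\ge(1-s)R-s\ep_k.
\end{equation}
The numbers $r,R,r',R'$ lie in $[0,1]$, where $t^p$ is increasing and has Lipschitz constant $p$. Hence
$$
(R')^p-(r')^p\ge(1-s)^p(R^p-r^p)-2ps\ep_k.
$$
Together with \eqref{transfer} this proves \eqref{one}.

\smallskip
\emph{Conclusion.} We show by induction that
\begin{equation}\label{ind}
\Theta_k\ge(1-s)^{pk}\alpha-\sum_{j<k}(2ps\ep_j+4\gamma),\qquad0\le k\le N.
\end{equation}
For $k=0$ this is the choice of $\alpha$. By \eqref{N} and \eqref{sum}, the right side of \eqref{ind} is at least $\beta/2\ge2\gamma$ for every $k\le N$. So if \eqref{ind} holds for some $k<N$, then \eqref{one} applies and gives \eqref{ind} for $k+1$. Thus $\Theta_N\ge\beta/2>0$, as required.
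\end{proof}

\begin{Th}\label{main}
Let $E$ be a uniformly convex Banach space and let $C\subset E$ be a $p$-Pythagorean set. Then every nonexpansive mapping $F:C\to2^C\setminus\{\emptyset\}$ with closed convex images has a fixed point. Moreover, for all $x\in C$ and $y\in F(x)$,
\begin{equation}\label{loc}
\inf_{z\in\Fix F}\bigl(\|z-y\|^p-\|z-x\|^p\bigr)\le0.
\end{equation}
\end{Th}

\begin{proof}
Let $Z$ be the $\tau$-closure of $\Fix F$. It suffices to prove that $Z$ is not guarded. Indeed, then $Z\ne\emptyset$, so there is a fixed point. And if the infimum in \eqref{loc} were positive, the constant pair $(x,y)$ would guard $Z$.

Suppose that $Z$ is guarded. Let $\mathcal A$ be the family of all $\tau$-closed sets $A$ with $Z\subset A\subset C$ which are not guarded. By Lemma~\ref{schauder}, $C\in\mathcal A$.

Let $\{A_i\}$ be a nonempty chain in $\mathcal A$. A pair guarding $\bigcap A_i$ would guard a $\tau$-open set containing this intersection. By compactness that open set would contain some $A_i$, which is impossible. Hence $\bigcap A_i\in\mathcal A$. By Zorn's lemma $\mathcal A$ has a minimal element $A$, and $A\ne Z$ because $Z$ is guarded.

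Let $z\in A\setminus Z$ be the point given by Lemma~\ref{pc}. It is not a fixed point and $F(z)$ is closed, so
$$
\eta=\tfrac17\,\varrho(z,F(z))>0.
$$
Choose a $\tau$-open set $V\ni z$ with $V\cap Z=\emptyset$ and $A\cap V\subset B_\eta(z)$. The set $A\setminus V$ is $\tau$-closed, contains $Z$, and is a proper subset of $A$. By minimality it is guarded. By Lemma~\ref{slide} it is guarded by a pair $(\tilde x,\tilde y)$ satisfying \eqref{near}.

Let $w\in A\cap V$. Then $\|\tilde x(w)-w\|\le2\eta$ and $\|\tilde x(w)-z\|\le3\eta$. Since $F$ is nonexpansive, $\varrho(\tilde y(w),F(z))\le3\eta$. Hence $\|\tilde y(w)-z\|\ge4\eta$, and
$$
\|\tilde y(w)-w\|\ge3\eta>\|\tilde x(w)-w\|.
$$
So the same pair guards $A\cap V$ as well, and therefore all of $A$. This contradicts $A\in\mathcal A$.
\end{proof}

Uniform convexity served to make the exact nearest points in \eqref{step} continuous. The estimates of Lemma~\ref{slide} tolerate an additional error of order $\gamma$ at each step. This allows us to use approximate nearest points in other spaces.

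\begin{Th}\label{general}
Theorem~\ref{main} holds for a $p$-Pythagorean set $C$ in an arbitrary Banach space.
\end{Th}

\begin{proof}
Lemmas~\ref{net}, \ref{pc} and~\ref{schauder} do not use uniform convexity, so we only need to extend Lemma~\ref{slide}. In its proof we require, in addition to \eqref{N}, that $\gamma^{1/p}\le\eta/2$. We then change the definitions of $\pi_k$ and $y_{k+1}$.

For $l\in L_k$ the function
$$
w\mapsto\|w-l\|^p-\varrho(w,L_k)^p=\max_{m\in L_k}\theta_{m,l}(w)
$$
is continuous on $(C,\tau)$. Let $U_l$ be the set where it is less than $\gamma$. These sets form a $\tau$-open cover of $C$. Take a finite subcover $U_{l_1},\dots,U_{l_n}$ and a subordinate partition of unity $\lambda_1,\dots,\lambda_n$ on $(C,\tau)$. The mapping $\pi_k(w)=\sum_i\lambda_i(w)l_i\in L_k$ is $\tau$-continuous, and by convexity
\begin{equation}\label{appr1}
\|w-\pi_k(w)\|^p\le\varrho(w,L_k)^p+\gamma.
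\end{equation}

Define $x_{k+1}$ as in \eqref{step}, and consider
$$
G(w)=\{v\in F(x_{k+1}(w))\mid\|v-y_k(w)\|<\|x_{k+1}(w)-x_k(w)\|+\gamma\}.
$$
The images of $G$ are nonempty and convex. It is the intersection of a lower semicontinuous mapping on $(C,\tau)$ with a mapping whose graph is open. Hence $G$ and $w\mapsto\cl G(w)$ are lower semicontinuous. By Michael's theorem \cite{Michael}, a lower semicontinuous mapping from a paracompact space to the nonempty closed convex subsets of a Banach space has a continuous selection. So there is a $\tau$-continuous mapping $y_{k+1}$ with $y_{k+1}(w)\in F(x_{k+1}(w))$ and
\begin{equation}\label{appr2}
\|y_{k+1}(w)-y_k(w)\|\le\|x_{k+1}(w)-x_k(w)\|+\gamma.
\end{equation}

The sets $K_k$, $Q_k$ and $L_{k+1}$ are defined as before. The estimates change in three places.

First, \eqref{appr1} gives $\|\pi_k(w)-w\|\le\|z-w\|+\gamma^{1/p}$. The bound for $\|x_N(w)-w\|$ therefore grows by at most $\eta/2$, and \eqref{near} still holds.

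Second, the last term of \eqref{energy} becomes $2\gamma$. Since $1+2N\gamma\le3$, the estimate \eqref{sum} is unchanged.

Third, by \eqref{appr2} the lower bound for $R'$ in \eqref{rR} drops by $\gamma$. So $4\gamma$ becomes $(4+p)\gamma$ in \eqref{one} and \eqref{ind}. Condition \eqref{N} allows for this, and again $\Theta_N\ge\beta/2$.
\end{proof}

\begin{Corol}\label{cor}
Let $C$ be a nonempty convex set of one of the following kinds:
\begin{itemize}
\item[(a)] a closed bounded subset of $l_p$, $1<p<\infty$;
\item[(b)] a weakly compact subset of a Banach space with a weakly continuous duality mapping;
\item[(c)] a weak$^*$ compact subset of $l_1=c_0^*$;
\item[(d)] a bounded subset of $L_p(\mu)$, where $1\le p<\infty$ and $\mu$ is $\sigma$-finite, which is compact for local convergence in measure.
\end{itemize}
Then every nonexpansive mapping $F:C\to2^C\setminus\{\emptyset\}$ with norm closed convex images has a fixed point. If $F$ has only one fixed point $z$, then $F(z)=\{z\}$.
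\end{Corol}

\begin{proof}
Cases (b) and (d) follow from Theorems~\ref{examples} and~\ref{general}. In cases (a) and (c) the set is bounded and compact for coordinatewise convergence, so these are instances of (d) for the counting measure. The last assertion is \eqref{loc} with $x=z$.
\end{proof}

In case (c) the images need not even be weak$^*$ closed. For single-valued mappings, case (c) is due to Karlovitz \cite{Karlovitz}, and for case (d) with $p=1$ see \cite{Lennard}. Case (d) includes all closed bounded convex subsets of the Bergman spaces $A^p$ on the disc, $1<p<\infty$, since weak convergence in these reflexive spaces implies pointwise convergence.

\begin{Example}\label{ex}
Let $1<p<\infty$ and let $e_0,e_1,\dots$ be the standard basis of $l_p$. Put
$$
C=B_2(0),\qquad K=\cl\conv\{e_n\mid n\ge1\},\qquad F(x)=K+(1-\|x\|)e_0.
$$
Then $F$ is nonexpansive, and its images are closed convex subsets of $C$. Each $e_n$ with $n\ge1$ is a fixed point. Every subsequence of $(e_n)$ has weak limit and asymptotic center $0$, but $\varrho(0,F(0))=1$. So the principle behind the classical proofs fails for noncompact images, even for sequences of exact fixed points. The example also shows that $\Fix F$ need not be $\tau$-closed.
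\end{Example}

\begin{Remark}
Some assumption on $C$ beyond weak compactness is necessary. Alspach \cite{Alspach} found a single-valued isometry without fixed points on a weakly compact convex subset of $L_1[0,1]$.

We do not know whether Theorem~\ref{main} holds for every closed bounded convex subset of a uniformly convex space, for instance for the unit ball of $L_p[0,1]$ with $1<p<\infty$, $p\ne2$. Lemma~\ref{proj} is available there. What is missing is a substitute for \eqref{pythag}, which in \eqref{transfer} lets us compare the distances from $w$ to two points by comparing their distances from $a_k$.
\end{Remark}

\end{document}
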